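\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title{Spherical and Hyperbolic John Ellipsoids}
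\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend John's theorem on ellipsoids of extremal volume to the sphere and
to hyperbolic space of any dimension $d\geq2$. Every hyperbolic convex body
lies in a unique ellipsoid of minimal volume, and every spherical convex body
contains a unique ellipsoid of maximal volume. In the two remaining problems,
uniqueness fails in general. It holds for ellipsoids containing a spherical
body of diameter at most $\pi/2$, and no larger constant works in all
dimensions. For ellipsoids contained in a hyperbolic body, the critical
diameter is of order $d^{-1/2}$. In all four uniqueness results, we
characterize the extremal ellipsoid by its contact points. The case $d=2$
answers the questions of Weber and Schr\"ocker on minimal ellipses in the
hyperbolic and in the elliptic plane.
\end{abstract}

\maketitle

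\section{Main results and the plan of the paper}\label{sec:intro}

A convex body in $\R^d$ contains exactly one ellipsoid of maximal volume, and
lies in exactly one ellipsoid of minimal volume \cite{Jo48,DLL57}. Each of
them is recognized by a decomposition of the identity supported on its contact
points with the body \cite{Jo48,Ba92}. Both extremal problems make sense on
the sphere $\Sp^d$ and in hyperbolic space $\Hy^d$, where an ellipsoid is the
set cut out by a convex quadratic cone. We call an ellipsoid of maximal
Riemannian volume contained in a convex body $K$ a \emph{John ellipsoid} of
$K$, and one of minimal volume containing $K$ a \emph{L\"owner ellipsoid} of
$K$. The classical proofs rely on affine invariance, which is not available
here.

Weber and Schr\"ocker studied L\"owner ellipses in the elliptic plane
\cite{WS12} and in the hyperbolic plane \cite{WS13}. They proved uniqueness
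among ellipses with a given center or given axes, and, without such a
restriction, for sets that are sufficiently small and round. In
\cite[Sections~1 and~6]{WS13}, they ask whether uniqueness always holds in
these two planes. They also propose to study higher dimensions, inscribed
ellipsoids, other notions of size, and non-Euclidean forms of John's
characterization. To our knowledge, these problems have remained open; a
recent account is in \cite{LS25}, where horocycles are treated. Seeger and
Torki \cite{ST16} proved uniqueness of extremal ellipsoidal cones for a
different functional, the Euclidean volume of a truncation of the cone.

Our main result is the following. Throughout the paper, $d\geq 2$.

\begin{thm}\label{thm:main}
Let $K$ be a convex body.
\begin{enumerate}
\item\label{it:HL} If $K\subset\Hy^d$, then $K$ has exactly one L\"owner
ellipsoid.
\item\label{it:SJ} If $K\subset\Sp^d$, then $K$ has exactly one John ellipsoid.
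\item\label{it:SL} If $K\subset\Sp^d$ and $\diam K\leq\pi/2$, then $K$ has
exactly one L\"owner ellipsoid.
\item\label{it:HJ} If $K\subset\Hy^d$ and $\diam K\leq\frac{1}{2\sqrt{d+1}}$,
then $K$ has exactly one John ellipsoid.
\end{enumerate}
\end{thm}

The strategy comes from the work of Ivanov and Nasz\'odi \cite{IN22} on John
ellipsoids of log-concave functions. They lift their problem to $\R^{d+1}$,
where an ellipsoid acquires a height, and they interpolate between two
ellipsoids by combining the parameters in a non-linear way. The interpolation
gives uniqueness, and its infinitesimal form shows that a John type condition
is sufficient for global optimality. We carry out this plan for cones in
$\R^{d+1}$.

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:basic}, we
prove convexity properties of the volume of concentric ellipsoids, and the
existence of extremal ellipsoids.

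The main difficulty is to compare ellipsoids with distinct centers. This is
done in Section~\ref{sec:interp}. We describe an ellipsoid as seen from a
point $o$ other than its center, and we keep only a $d\times d$ block of this
description. The block defines an ellipsoid centered at $o$. It is smaller
than the original one in $\Hy^d$, and larger in $\Sp^d$. This leads to an
outer interpolation in $\Hy^d$ and an inner one in $\Sp^d$, and to parts
\eqref{it:HL} and \eqref{it:SJ} of Theorem~\ref{thm:main}.
Part~\eqref{it:HL} remains true for surface area and for the other
quermassintegrals, see Proposition~\ref{prp:quermass}.

In Section~\ref{sec:john}, we turn to contact points. Central projection from
the origin onto the tangent space at the center maps a non-degenerate
ellipsoid $E$ to a set $A\B$, where $\B$ is the unit ball of $\R^d$ and $A$ is
positive definite. We call a unit vector $w$ a \emph{contact direction} of $E$
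and $K$ if $Aw$ is the image of a boundary point of $K$ that belongs to $E$.
With $\kappa=\pm1$ denoting the curvature, set
\[
 S(A)=\det A\int_{\Sp^{d-1}}
 \frac{w\otimes w}{(1+\kappa|Aw|^2)^{(d+1)/2}}\di w .
\]

\begin{thm}\label{thm:john}
Let $K$ be a convex body in $\Sp^d$ or $\Hy^d$, and let $E$ be a
non-degenerate ellipsoid contained in $K$ (respectively, containing $K$). If
$E$ is a John (respectively, L\"owner) ellipsoid of $K$, then there are
$m\leq d(d+3)/2$ contact directions $w_i$ and weights $c_i>0$ with
\begin{equation}\label{eq:john}
 \sum_{i=1}^m c_i\,w_i\otimes w_i=S(A)
 \quad\text{and}\quad
 \sum_{i=1}^m c_iw_i=0 .
\end{equation}
Conversely, in each of the four cases of Theorem~\ref{thm:main}, condition
\eqref{eq:john} with any $m$ implies that $E$ is the extremal ellipsoid.
\end{thm}

A Helly type consequence is given in Corollary~\ref{cor:helly}.

Section~\ref{sec:small} deals with cases \eqref{it:SL} and \eqref{it:HJ}. The
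bound $\pi/2$ enters through the Perron--Frobenius theorem. We obtain there a
second criterion as well, Proposition~\ref{prp:axes}, which contains the
uniqueness criterion of \cite{WS12}.

Finally, in Section~\ref{sec:examples}, we show that the restrictions on the
diameter are needed.

\begin{thm}\label{thm:examples}\leavevmode
\begin{enumerate}
\item\label{it:exS} For every $d\geq2$, some convex body in $\Sp^d$ has more
than one L\"owner ellipsoid, all of which are non-degenerate.
\item\label{it:exSimplex} For $d\geq3$, a regular simplex in $\Sp^d$ whose
edge length $\ell$ satisfies $\cos\ell<-4/(d^2+3d-2)$ has more than one
L\"owner ellipsoid. There are such simplices of diameter $\pi/2+O(1/d)$.
\item\label{it:exH} For every $d\geq2$, some convex body in $\Hy^d$ of
diameter less than $2/\sqrt d$ has more than one John ellipsoid.
\end{enumerate}
\end{thm}

Thus, $\pi/2$ is the best dimension-free constant in
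Theorem~\ref{thm:main}\eqref{it:SL}, and the bound in
Theorem~\ref{thm:main}\eqref{it:HJ} is optimal up to an absolute factor. We do
not determine the exact critical diameters in a fixed dimension. A compact set
and its convex hull lie in the same ellipsoids, so the answer to the
uniqueness question of Weber and Schr\"ocker is positive in the hyperbolic
plane. It is negative in the elliptic plane.

\subsection{Notation and terminology}
We write $|\cdot|$ for the Euclidean norm, $\vol_d$ for Lebesgue measure on
$\R^d$, and $\vol$ for spherical or hyperbolic volume. For a symmetric matrix
$N$, we put $N[x]=\ip{Nx}{x}$. The relations $N\preceq N'$ and $N\prec N'$
mean that $N'-N$ is positive semidefinite and positive definite, respectively.
As in \cite{IN22}, objects in $\R^{d+1}=\R\times\R^d$ carry a bar; for
example, $\up x=(x_0,x)$. We put $o=(1,0)$, and $g\oplus G$ is the block
diagonal matrix with a $1\times1$ block $g$ and a $d\times d$ block $G$.

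\section{Liftings, ellipsoids and their volume}\label{sec:def}

\subsection{The lifting and the chart}
Let $\X$ be the set $\{\up x: x_0^2+\kappa|x|^2=1\}$, with the additional
requirement $x_0>0$ if $\kappa=-1$. So $\X=\Sp^d$ for $\kappa=1$, and
$\X=\Hy^d$ for $\kappa=-1$. The isometries of $\X$ are restrictions of linear
maps. The \emph{lifting} of $K\subset\X$ is the cone
$\up K=\{\lambda\up x:\lambda\geq0,\ \up x\in K\}$. A \emph{convex body} is a
compact set with non-empty interior whose lifting is convex and contains no
line.

The \emph{chart} $\Pi(\up x)=x/x_0$, defined for $x_0>0$, maps geodesic
segments to segments. It takes the volume of $\X$ to the measure with density
\[
 \omega(y)=(1+\kappa|y|^2)^{-(d+1)/2}.
\]

\subsection{Ellipsoids}
Let $\NN$ be the set of symmetric $d\times d$ matrices $N$ with $N\succeq0$ if
$\X=\Sp^d$, and with $N\succ I$ if $\X=\Hy^d$. For $N\in\NN$, put
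\[
 E(N)=\big\{\up x\in\X:\sqrt{N[x]}\leq x_0\big\}
 =\{\up x\in\X: x_0\geq0,\ (N+\kappa I)[x]\leq1\}.
\]
An \emph{ellipsoid} is a set $E=R\,E(N)$, where $R$ is an isometry. Its
\emph{center} is $Ro$. It is determined by $E$, being a positive multiple of
$\int_E\up x$. The \emph{semi-axes} $r_j$ of $E$ are defined by writing the
eigenvalues of $N$ as $\cot^2r_j$ with $0<r_j\leq\pi/2$ in $\Sp^d$, and as
$\coth^2r_j$ in $\Hy^d$.

We call $E$ \emph{degenerate} if $N$ is singular. This happens only on the
sphere, and then $E$ contains two antipodal points, so it lies in no convex
body. Degenerate ellipsoids are admitted in order to make the family of
enclosing ellipsoids compact. If $N$ is non-singular, then $\Pi(E(N))=A\B$
with $A=N^{-1/2}$. By the principal axis theorem, every non-singular linear
image of the cone $\{|x|\leq x_0\}$ is the lifting of a non-degenerate
spherical ellipsoid.

\subsection{Two expressions for the volume}
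In polar coordinates about $o$, with the cotangent (or the hyperbolic
cotangent) of the distance as the radial variable, we have
\begin{equation}\label{eq:f}
 f(N):=\vol E(N)=\int_{\Sp^{d-1}}\psi\big(\sqrt{N[w]}\big)\di w,
 \qquad
 \psi(s)=\int_s^\infty\frac{\di t}{(t^2+\kappa)^{(d+1)/2}}.
\end{equation}
For a non-singular matrix $Y$ (of norm less than one if $\kappa=-1$), we also
put
\[
 F(Y)=\int_{Y\B}\omega=f\big((YY^{\mathsf T})^{-1}\big).
\]
Let $A$ be positive definite and $H$ be any $d\times d$ matrix. At $t=0$, the
boundary of $(I+tH)\B$ moves with normal velocity $\ip{Hw}{w}$ at $w$.
Therefore,
\begin{equation}\label{eq:deriv}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}F\big(A(I+tH)\big)=\tr\big(S(A)H\big)
 \quad\text{and}\quad
 \nabla f(A^{-2})=-\tfrac12AS(A)A .
\end{equation}
The second formula follows from the first, since
$f(A^{-2}+t\Delta)=F\big(A(I+tA\Delta A)^{-1/2}\big)$ for symmetric $\Delta$.

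\section{Basic inequalities}\label{sec:basic}

\subsection{Concentric ellipsoids}
For $d=2$, the next lemma is due to Weber and Schr\"ocker \cite{WS12,WS13}.

\begin{lemma}[Convexity]\label{lem:convex}
The function $f$ is continuous and strictly convex on $\NN$. If $N\preceq N'$
and $N\neq N'$, then $f(N)>f(N')$.
\end{lemma}
\begin{proof}
The derivative of the continuous function $q\mapsto\psi(\sqrt q)$ is
$-\frac12q^{-1/2}(q+\kappa)^{-(d+1)/2}$, which is negative and strictly
increasing. Now use \eqref{eq:f}.
\end{proof}

The proof of the following lemma combines a standard exponential substitution
(cf.\ \cite{CFM04}) with the argument behind Davis' convexity theorem
\cite{Da57}.

\begin{lemma}[Log-concavity]\label{lem:concave}
Let $\X=\Sp^d$. Then $L(t)=\log F(\diag(e^{t_1},\dots,e^{t_d}))$ is concave on
$\R^d$, and $\log F$ is strictly concave on the cone of positive definite
matrices.
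\end{lemma}
\begin{proof}
Substituting $y_j=\pm e^{z_j}$, we get
\[
 e^{L(t)}=2^d\int_{\{z:\ \sum_je^{2(z_j-t_j)}\leq1\}}
 e^{\sum_jz_j}\Big(1+\sum_je^{2z_j}\Big)^{-(d+1)/2}\di z .
\]
The integrand is log-concave, and the constraint defines a convex set of pairs
$(z,t)$. Marginals of log-concave functions are log-concave \cite{Pr73}, so
$L$ is concave. Since $L$ is strictly increasing in each variable, $\log F$ is
strictly concave on positive diagonal matrices.

Let $A_1,A_2\succ0$. We may assume that $A=(A_1+A_2)/2$ is diagonal. Let $D_i$
be the diagonal part of $A_i$. By Schur's theorem, the diagonal of $A_i$ is a
convex combination of permutations of its vector of eigenvalues. Hence
\[
 F(A)^2\geq F(D_1)F(D_2)\geq F(A_1)F(A_2).
\]
If equality holds throughout, then $D_1=D_2$, and $D_i$ has the same
eigenvalues as $A_i$. Comparing Hilbert--Schmidt norms, we get $A_i=D_i$, and
so $A_1=A_2$.
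\end{proof}

These two lemmas and \eqref{eq:deriv} yield the following tangent
inequalities.

\begin{cor}\label{cor:tangent}
Let $A\succ0$ with $A^{-2}\in\NN$, and let $S=S(A)$.
\begin{enumerate}
\item If $N\in\NN$ and $\tr(SANA)\leq\tr S$, then $f(N)\geq F(A)$.
\item If $\X=\Sp^d$, $P\succ0$ and $\tr(SA^{-1}P)\leq\tr S$, then
$F(P)\leq F(A)$.
\end{enumerate}
\end{cor}

\subsection{Compactness}

\begin{lemma}[Existence]\label{lem:exist}
If an ellipsoid contains a ball of radius $\varrho$, then all its semi-axes
are at least $\varrho$. Every convex body has a John ellipsoid and a L\"owner
ellipsoid.
\end{lemma}
\begin{proof}
If $N$ is diagonal, then $|x_j|\leq\sin r_j$ (or $\sinh r_j$) on $E(N)$. That
is, $E(N)$ lies within distance $r_j$ of the hyperplane $x_j=0$. The first
assertion follows.

Consequently, the matrices $N$ of the ellipsoids containing a convex body $K$
are bounded. On the sphere, these ellipsoids form a compact family. In
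$\Hy^d$, such an ellipsoid contains a tube of a fixed radius around a part of
its longest axis, and the length of the tube tends to infinity with that axis.
So a bound on the volume bounds the semi-axes, and hence the center, and
compactness applies again.

Ellipsoids contained in $K$ have their centers in $K$ and semi-axes at most
$\frac12\diam K$. Their volume tends to zero if a semi-axis does. Thus the
maximum is attained too.
\end{proof}

\section{Interpolation between ellipsoids with distinct centers}
\label{sec:interp}

\subsection{Moving the center}
Let $E=R\,E(N)$ be an ellipsoid in $\Hy^d$. We define a positive semidefinite
quadratic form $Q_E$ on $\R^{d+1}$ by $Q_E(R\up x)=(N-I)[x]$. Then
\[
 E=\{\up x\in\Hy^d:Q_E(\up x)\leq1\}.
\]
Let $\Lambda_E$ be the matrix of the restriction of $Q_E$ to
$\{0\}\times\R^d$.

\begin{lemma}[Recentering in $\Hy^d$]\label{lem:recH}
We have $\Lambda_E\succ0$ and $f(I+\Lambda_E)\leq\vol E$. Equality holds only
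if $E$ is centered at $o$, and then $E=E(I+\Lambda_E)$.
\end{lemma}
\begin{proof}
After a rotation of $\R^d$, we may take for $R$ the map
\[
 (x_0,x_1)\mapsto(x_0\cosh\theta+x_1\sinh\theta,\
 x_0\sinh\theta+x_1\cosh\theta)
\]
that fixes the other coordinates. Put $\Lambda=N-I$ and
$D=\diag(\cosh\theta,1,\dots,1)$. Then $\Lambda_E=D\Lambda D$. This matrix has
the same eigenvalues as $\Lambda^{1/2}D^2\Lambda^{1/2}\succeq\Lambda$, and the
last two matrices coincide only for $\theta=0$. Apply Lemma~\ref{lem:convex}.
\end{proof}

\begin{lemma}[Recentering in $\Sp^d$]\label{lem:recS}
Let $E\subset\Sp^d$ be a non-degenerate ellipsoid whose center $\up p$
satisfies $p_0>0$, and put $a=\Pi(\up p)$. There are $b\in\R^d$ and $P\succ0$
such that the cone $\up E$ is generated by the vectors
\begin{equation}\label{eq:gen}
 \big(1+\ip bu,\ a+Pu\big),\qquad u\in\B,
\end{equation}
and $F(P)\geq\vol E$. Equality holds only if $\up p=o$, and then
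$E=E(P^{-2})$.
\end{lemma}
\begin{proof}
After a rotation of $\R^d$, we have $E=R\,E(A^{-2})$, where $A\succ0$, and $R$
is the rotation of the $(x_0,x_1)$-plane by an angle $\theta\in[0,\pi/2)$.
Then $a=(\tan\theta)e_1$, and
\[
 \frac{R(1,Av)}{\cos\theta}=\big(1-\ip{a}{Av},\ a+DAv\big),\qquad
 D=\diag\Big(1,\frac1{\cos\theta},\dots,\frac1{\cos\theta}\Big).
\]
These vectors with $v\in\B$ generate $\up E$. Write $DA=PU$ with $P\succ0$ and
$U$ orthogonal, and substitute $u=Uv$ to obtain \eqref{eq:gen}. The matrix
$P^2=DA^2D$ has the same eigenvalues as $AD^2A\succeq A^2$. As $d\geq2$, the
last two matrices coincide only for $\theta=0$. Apply Lemma~\ref{lem:convex}.
\end{proof}

\subsection{Outer and inner interpolation}
For $d=2$, the sets $E_t$ below are the in-between ellipses of \cite{WS13}.
The convexity of their area was known for concentric ellipses.

\begin{lemma}[Outer interpolation]\label{lem:outer}
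Let $E_0\neq E_1$ be ellipsoids in $\Hy^d$ with a common interior point, and
let $0<t<1$. Put $Q=(1-t)Q_{E_0}+tQ_{E_1}$. Then
$E_t=\{\up x\in\Hy^d:Q(\up x)\leq1\}$ is an ellipsoid containing
$E_0\cap E_1$, and
\[
 \vol E_t<(1-t)\vol E_0+t\vol E_1 .
\]
\end{lemma}
\begin{proof}
The inclusion is clear. On $\Hy^d$, the form $Q$ tends to infinity at
infinity, so it attains its minimum $q$, and $0\leq q<1$. Move a minimum point
to $o$ by an isometry. Since $o$ is a critical point, $Q$ has no terms
$x_0x_j$ with $j\geq1$, that is,
\[
 Q(\up x)=qx_0^2+\Lambda[x],\qquad
 \Lambda=(1-t)\Lambda_{E_0}+t\Lambda_{E_1}.
\]
As $x_0^2=1+|x|^2$ on $\Hy^d$, we obtain $E_t=E(N)$ with
$N=I+(\Lambda+qI)/(1-q)\succeq I+\Lambda$. By Lemmas~\ref{lem:convex}
and~\ref{lem:recH},
\[
 \vol E_t\leq f(I+\Lambda)
 \leq(1-t)f(I+\Lambda_{E_0})+tf(I+\Lambda_{E_1})
 \leq(1-t)\vol E_0+t\vol E_1 .
\]
Equality throughout would give $\Lambda_{E_0}=\Lambda_{E_1}$ and
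$E_i=E(I+\Lambda_{E_i})$, contrary to $E_0\neq E_1$.
\end{proof}

\begin{lemma}[Inner interpolation]\label{lem:inner}
If a convex body $K\subset\Sp^d$ contains two distinct ellipsoids $E_1$ and
$E_2$, then it contains an ellipsoid $E$ with
$\vol E>\sqrt{\vol E_1\vol E_2}$.
\end{lemma}
\begin{proof}
The centers are not antipodal, so we may assume that $o$ is their midpoint.
Lemma~\ref{lem:recS} gives triples $(a_i,b_i,P_i)$ with $a_1+a_2=0$. Put
$b=(b_1+b_2)/2$ and $P=(P_1+P_2)/2$. The convex cone $\up K$ contains the
vectors $(1+\ip bu,Pu)$ with $u\in\B$. They generate the cone
\[
 \big\{\up x: x_0\geq|P^{-1}x|+\ip{b}{P^{-1}x}\big\},
\]
which is a non-singular linear image of $\{|x|\leq x_0\}$. Hence it is the
lifting of an ellipsoid $E\subset K$. The function $\psi$ is now defined on
all of $\R$, and polar coordinates about $o$ give
\[
 \vol E=\int_{\Sp^{d-1}}\psi\big(|P^{-1}w|+\ip{b}{P^{-1}w}\big)\di w .
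\]
Since $-\psi'$ is even and decreases on $[0,\infty)$, the sum
$\psi(s+\tau)+\psi(s-\tau)$ is increasing in $\tau\geq0$ for every $s>0$.
Pairing $w$ with $-w$, we get $\vol E\geq F(P)$. By Lemmas~\ref{lem:concave}
and~\ref{lem:recS},
\[
 F(P)^2\geq F(P_1)F(P_2)\geq\vol E_1\vol E_2 .
\]
Equality in both places would give $P_1=P_2$ and $E_i=E(P_i^{-2})$, contrary
to $E_1\neq E_2$.
\end{proof}

\begin{proof}[Proof of parts \eqref{it:HL} and \eqref{it:SJ} of
Theorem~\ref{thm:main}]
Existence is Lemma~\ref{lem:exist}. Given two distinct extremal ellipsoids,
Lemma~\ref{lem:outer} or Lemma~\ref{lem:inner} would produce a better one.
\end{proof}

\subsection{Other quermassintegrals}
For $1\leq k\leq d-1$, let $W_k(K)$ be the invariant measure of the set of
$k$-planes of $\Hy^d$ that meet $K$. By Crofton's formula, $W_1$ is a multiple
of the surface area. For the Euclidean form of the next statement, see
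\cite{Gr08,Sc08}.

\begin{prp}\label{prp:quermass}
Among the ellipsoids containing a convex body $K\subset\Hy^d$, exactly one
minimizes $W_k$.
\end{prp}
\begin{proof}
In the chart, a $k$-plane has the form $y+V^\perp$, where $V$ is a
$(d-k)$-dimensional linear subspace and $y\in V$. The invariant measure is the
product of the invariant measure $\mathrm dV$, the hyperbolic volume in $V$,
and the factor $\cosh^k$ of the distance from $o$ \cite[Chapter~17]{Sa76}.
That is, it equals $\omega(y)\di y\di V$. The plane meets $E(N)$ if and only
if $y$ lies in the orthogonal projection of $N^{-1/2}\B$ onto $V$. Thus,
\[
 W_k(E(N))=\int\int_{\Sp^{d-1}\cap V}\chi\big(N_V(w)^{-1/2}\big)\di w\di V,
\]
where $N_V(w)=\min\{N[x]:x\in w+V^\perp\}$ and
$\chi(\rho)=\int_0^\rho t^{d-k-1}(1-t^2)^{-(d+1)/2}\di t$. The quantity
$N_V(w)$ is concave and monotone in $N$. The function
$q\mapsto\chi(q^{-1/2})$ is strictly convex and strictly decreasing, and an
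ellipsoid in $\R^d$ is determined by its projections. Hence
Lemma~\ref{lem:convex} holds for $W_k(E(N))$ in place of $f(N)$. Apart from
invariance under isometries, this is all that the proofs of
Lemmas~\ref{lem:recH} and~\ref{lem:outer} use. Uniqueness follows.

For existence, we argue as in Lemma~\ref{lem:exist}. Almost no $k$-plane has a
given ideal point in its closure, so the measure of the planes meeting two
balls of a fixed radius tends to zero as the balls move apart. A long tube
contains many such balls far from each other. So its $W_k$ tends to infinity
with its length.
\end{proof}

\section{John's condition --- Proof of Theorem~\ref{thm:john}}\label{sec:john}

In this section, we prove the first assertion of Theorem~\ref{thm:john}, and
the converse in cases \eqref{it:HL} and \eqref{it:SJ}. The other two cases are
proved in Section~\ref{sec:small}. We assume that $E=E(A^{-2})$ and write
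$S=S(A)$. Note that \eqref{eq:john} implies $\sum c_i=\tr S$.

\subsection{Necessity}
We use the usual separation argument, as in \cite{Jo48} and
\cite[Section~5]{IN22}. For later use, we add a penalty term. For
$\eps\geq0$, define the \emph{$\eps$-volume} of a non-degenerate ellipsoid
$R\,E(N)$ as
\[
 f_\eps(N)=f(N)-\tfrac\eps2\log\det N .
\]

\begin{lemma}\label{lem:nec}
Suppose that $E$ has maximal $\eps$-volume among the ellipsoids contained in
$K$, or minimal $\eps$-volume among the non-degenerate ellipsoids containing
$K$. Then \eqref{eq:john} holds with $S+\eps I$ in place of $S$, and with
$m\leq d(d+3)/2$.
\end{lemma}
\begin{proof}
Put $S_\eps=S+\eps I$, and let $C$ be the compact set of contact directions.
The convex cone generated by the pairs $(w\otimes w,w)$, $w\in C$, is closed,
because $\tr(w\otimes w)=1$. It lies in a space of dimension $d(d+3)/2$. By
Carath\'eodory's theorem, it suffices to show that it contains $(S_\eps,0)$.
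If it does not, then there are a symmetric $H$ and $h\in\R^d$ with
\[
 \tr(S_\eps H)>0\quad\text{and}\quad H[w]+\ip hw<0\ \text{ for all }w\in C .
\]
Here, the second inequality was made strict by subtracting a small multiple of
$I$ from $H$.

The matrix $A^{-1}+\kappa A$ is positive definite. Put
$v=(A^{-1}+\kappa A)^{-1}h$, and let $R_t$ be the group of isometries with
generator $\up x\mapsto(-\kappa\ip vx,x_0v)$. In the chart, its velocity field
is $v+\kappa\ip vyy$. Consider the ellipsoids
\[
 E_t=R_t\,\Pi^{-1}\big(A(I+tH)\B\big).
\]
By \eqref{eq:deriv}, their $\eps$-volume has derivative $\tr(S_\eps H)>0$ at
$t=0$. At $t=0$, the boundary of $A^{-1}\Pi(E_t)$ is the unit sphere, and its
normal velocity at $w$ is
\[
 H[w]+\ip{A^{-1}v}{w}+\kappa\ip{v}{Aw}=H[w]+\ip hw .
\]
This is bounded above by a negative number on a neighborhood of $C$. The rest
of the boundary of $E$ has positive distance from the boundary of $K$. Hence,
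for small $t>0$, we have $E_t\subset K$ in the first case and
$E_{-t}\supset K$ in the second. Either inclusion contradicts the extremality
of $E$.
\end{proof}

\subsection{Sufficiency for hyperbolic L\"owner ellipsoids}
Let $E\supset K$ satisfy \eqref{eq:john}, and let $E'$ be any ellipsoid
containing $K$. The vector $(1,Aw_i)/\sqrt{1-|Aw_i|^2}$ is a point of $K$, so
$Q_{E'}(1,Aw_i)\leq1-|Aw_i|^2$. We sum these inequalities with weights $c_i$.
The terms linear in $w_i$ cancel, and we get
\[
 Q_{E'}(o)\tr S+\tr\big(SA(I+\Lambda_{E'})A\big)\leq\tr S .
\]
As $Q_{E'}(o)\geq0$, Corollary~\ref{cor:tangent} and Lemma~\ref{lem:recH} give
$\vol E\leq f(I+\Lambda_{E'})\leq\vol E'$.

\subsection{Sufficiency for spherical John ellipsoids}
Let $E\subset K$ satisfy \eqref{eq:john}. The cone $\up E$ has only one
supporting hyperplane at $(1,Aw_i)$, and this hyperplane must support $\up K$.
Thus,
\begin{equation}\label{eq:support}
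 \ip{A^{-1}w_i}{x}\leq x_0\quad\text{for all }\up x\in\up K\text{ and all }i .
\end{equation}
Summing with weights $c_i$, we get $x_0\geq0$ on $\up K$. If $x_0=0$, then all
inequalities in \eqref{eq:support} are equalities, and so $x=0$. Hence
Lemma~\ref{lem:recS} applies to every ellipsoid $E'\subset K$. Substitute its
vector \eqref{eq:gen} with $u=w_i$ into \eqref{eq:support}:
\[
 \ip{A^{-1}w_i}{a+Pw_i}\leq1+\ip{b}{w_i}.
\]
Summing again, we obtain $\tr(SA^{-1}P)\leq\tr S$. By Lemma~\ref{lem:recS} and
Corollary~\ref{cor:tangent}, $\vol E'\leq F(P)\leq\vol E$.

\subsection{A Helly type consequence}
For the Euclidean counterpart of the second statement below, see \cite{DFN21}.

\begin{cor}\label{cor:helly}
Let $n=d(d+3)/2$ and $v>0$.
\begin{enumerate}
\item Let $Z\subset\Hy^d$ be a finite set that lies in no hyperplane. If any
$n$ or fewer points of $Z$ lie in an ellipsoid of volume at most $v$, then so
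does $Z$.
\item If the intersection of any $n$ or fewer members of a finite family of
convex bodies in $\Sp^d$ contains an ellipsoid of volume at least $v$, then so
does the intersection of the whole family.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the contact points of $\conv Z$ and its L\"owner ellipsoid $E$ belong
to $Z$, because $E$ is strictly convex. Choose at most $n$ of them satisfying
\eqref{eq:john}. Their convex hull is a convex body, and by sufficiency, $E$
is its L\"owner ellipsoid.

In (2), since $n\geq d+2$, Helly's theorem for the interiors of the liftings
shows that the whole intersection is a convex body. For its John ellipsoid
$E$, choose contact points as above. For each of them, choose a member of the
family having this point on its boundary. By sufficiency, $E$ is the John
ellipsoid of the intersection of the chosen members.
\end{proof}

\section{Bodies of bounded diameter}\label{sec:small}

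\subsection{L\"owner ellipsoids on the sphere}
Throughout this subsection, $\X=\Sp^d$.

\begin{lemma}[A spectral criterion]\label{lem:spectral}
Let $K\subset E(N)$ be a convex body. Suppose that a non-empty finite sum
$\up G=\sum\gamma_i\,\up u_i\otimes\up u_i$ with $\up u_i\in K$ and
$\gamma_i>0$ has the form $g\oplus G$, where
\begin{enumerate}
\item[(i)] $\tr(GN)=g$, and $\tr(GN')\geq g$ for all $N'\in\NN$ with
$f(N')\leq f(N)$;
\item[(ii)] $G\preceq gI$.
\end{enumerate}
Then $E(N)$ is the unique L\"owner ellipsoid of $K$.
\end{lemma}
\begin{proof}
By (ii), $g>0$. First, we note that
\begin{equation}\label{eq:rigid}
 f(N')\leq f(N)\ \text{ and }\ \tr(GN')=g\quad\text{imply}\quad N'=N .
\end{equation}
Indeed, otherwise, by Lemma~\ref{lem:convex}, the matrix $(1-\delta)(N+N')/2$
would violate (i) for small $\delta>0$.

Let $E'\supset K$ be an ellipsoid with center $\up p$ and $\vol E'\leq f(N)$.
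It is given by $\up N[\up x]^{1/2}\leq\ip{\up p}{\up x}$ for a matrix
$\up N\succeq0$ of order $d+1$ with $\up N\up p=0$. Since $\up u_i\in E'$, and
by (ii),
\begin{equation}\label{eq:chain}
 \tr(\up G\,\up N)\leq\up G[\up p]\leq g .
\end{equation}
Let $g\geq g_1\geq\dots\geq g_d$ be the eigenvalues of $\up G$, and
$0\leq\nu_1\leq\dots\leq\nu_d$ be those of $\up N$. The trace of a product of
two symmetric matrices is at least the sum of the products of their oppositely
ordered eigenvalues. So
\[
 \tr(\up G\,\up N)\geq\sum_jg_j\nu_j=\tr(GN'),
\]
where $N'$ is the matrix $\diag(\nu_1,\dots,\nu_d)$ in a suitable eigenbasis
of $G$. As $f(N')=\vol E'$, the last trace is at least $g$ by (i). Hence both
inequalities in \eqref{eq:chain} are equalities, and so
\begin{equation}\label{eq:equal}
 \up G\up p=g\up p\quad\text{and}\quad
 \up N[\up u_i]=\ip{\up p}{\up u_i}^2\ \text{ for all }i .
\end{equation}
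This applies, in particular, to $E(N)$ itself, that is, to the pair
$(o,0\oplus N)$.

Let $W$ be the eigenspace of $\up G$ for the eigenvalue $g$. It contains $o$
and $\up p$. Let $R$ be the reflection in the hyperplane orthogonal to
$\up p-o$, or the identity if $\up p=o$. Then $R$ commutes with $\up G$, and
$R\up NR=0\oplus N''$, where $f(N'')=\vol E'$ and $\tr(GN'')=g$. By
\eqref{eq:rigid}, $N''=N$, so $E'=R\,E(N)$. It remains to show that $\up p=o$.

Again by \eqref{eq:rigid}, $N$ commutes with every orthogonal matrix that
commutes with $G$. Hence $0\oplus N=\up M-\nu\,o\otimes o$ for some $\nu\geq0$
and some symmetric $\up M$ which acts on $W$ as multiplication by $\nu$. Since
$R$ commutes with $\up M$, we get $\up N=\up M-\nu\,\up p\otimes\up p$. Now
\eqref{eq:equal} yields
\[
 (1+\nu)\ip{\up p}{\up u_i}^2=\up M[\up u_i]=(1+\nu)\ip{o}{\up u_i}^2 .
\]
Both inner products are non-negative, so $\up p-o$ is orthogonal to every
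$\up u_i$. Therefore $g(\up p-o)=\up G(\up p-o)=0$.
\end{proof}

We explain how John's condition produces such a matrix. Let $N=A^{-2}$, and
suppose that $E(N)\supset K$ satisfies \eqref{eq:john} with $S+\eps I$ in
place of $S=S(A)$, for some $\eps\geq0$. The vectors $\up v_i=(1,Aw_i)$ lie in
$\up K$, and
\begin{equation}\label{eq:G}
 \up G=\sum_ic_i\,\up v_i\otimes\up v_i=g\oplus G,\qquad
 g=\sum_ic_i,\quad G=A(S+\eps I)A .
\end{equation}
Clearly, $\tr(GN)=g$. By \eqref{eq:deriv}, $G=-2\nabla f_\eps(N)$. As $f_\eps$
is convex, (i) holds with $f_\eps$ in place of $f$ (for $\eps>0$, we set
$f_\eps=\infty$ on singular matrices).

\begin{claim}\label{cl:perron}
If $\diam K\leq\pi/2$, then the matrix \eqref{eq:G} satisfies {\rm(ii)}.
\end{claim}
\begin{proof}
The Gram matrix of the vectors $\sqrt{c_i}\,\up v_i$ has non-negative entries,
and the same non-zero eigenvalues as $\up G$. Since $\sum c_i\up v_i=g\,o$,
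the positive vector $(\sqrt{c_i})_i$ is its eigenvector with eigenvalue $g$.
By the Perron--Frobenius theorem, $g$ is its largest eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:john} in
case~\eqref{it:SL}]
Taking $\eps=0$ above, we see that an ellipsoid containing $K$ and satisfying
\eqref{eq:john} is the unique L\"owner ellipsoid. This proves the converse in
Theorem~\ref{thm:john}.

Since a L\"owner ellipsoid may be degenerate, we obtain Theorem~\ref{thm:main}
by approximation. By Lemma~\ref{lem:exist}, the matrices of the ellipsoids
containing $K$ are bounded. So, for each $\eps>0$, the $\eps$-volume attains
its minimum at a non-degenerate ellipsoid $R_\eps E(N_\eps)\supset K$. Apply
Lemma~\ref{lem:nec} and \eqref{eq:G} to $R_\eps^{-1}K$, and normalize the
resulting matrix $\up G_\eps$ to have trace one. Along a sequence $\eps\to0$,
the triples $(R_\eps,N_\eps,\up G_\eps)$ converge. After applying an isometry
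to $K$, we may write the limit as $(I,N,\up G)$.

Then $K\subset E(N)$, and $\up G=g\oplus G$ lies in the compact set
$\conv\{\up u\otimes\up u:\up u\in K\}$. We have $\tr(GN)=g$, and (ii) holds
by Claim~\ref{cl:perron}. If $f(N')\leq f(N)$ and $\delta>0$, then
\[
 \lim f_\eps(N'+\delta I)=f(N'+\delta I)<f(N)\leq\liminf f_\eps(N_\eps),
\]
because $\det N_\eps$ is bounded above. Property (i) for $f_\eps$ gives in the
limit $\tr(G(N'+\delta I))\geq g$. Letting $\delta\to0$, we obtain (i), and
Lemma~\ref{lem:spectral} completes the proof.
\end{proof}

\begin{prp}\label{prp:axes}
If a convex body in $\Sp^d$ has a L\"owner ellipsoid whose semi-axes are at
most $\arctan\sqrt d$, then it has no other L\"owner ellipsoid.
\end{prp}
\begin{proof}
By Lemmas~\ref{lem:nec} and~\ref{lem:spectral}, we only have to check (ii) for
\eqref{eq:G} with $\eps=0$. Let $A=\diag(a_1,\dots,a_d)$, where
$\sqrt d\geq a_1\geq\dots\geq a_d$. By symmetry, $S=\diag(s_1,\dots,s_d)$. The
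partial derivatives of a symmetric convex function are ordered in the same way
as its arguments. We apply this to $-L$ from Lemma~\ref{lem:concave} and to
$f$. By \eqref{eq:deriv}, we get $s_1\leq s_j$ and $a_j^2s_j\leq a_1^2s_1$ for
all $j$. Hence $a_j^2s_j\leq ds_1\leq\tr S=g$.
\end{proof}

The assumptions of \cite[Section~4.2]{WS12} force the semi-axes of a minimal
ellipse to be less than $0.88$, whereas $\arctan\sqrt2>0.95$.

\subsection{John ellipsoids in hyperbolic space}
Let $K\subset\Hy^d$ and $\delta=\diam K\leq\frac1{2\sqrt{d+1}}$. Suppose that
$E=E(A^{-2})\subset K$ satisfies \eqref{eq:john}. We show that every other
ellipsoid $E'\subset K$ has smaller volume. Together with
Lemmas~\ref{lem:exist} and~\ref{lem:nec}, this proves Theorems~\ref{thm:main}
and~\ref{thm:john} in case~\eqref{it:HJ}.

We divide the weights by $F(A)$, so that
$\sum c_iw_i\otimes w_i=T:=S(A)/F(A)$. The semi-axes of $E$ are at most
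$\delta/2$. So $\|A\|\leq\delta/2$, and on $A\B$ we have
\[
 1\leq\omega\leq\cosh^{d+1}(\delta/2)\leq e^{1/32}<\lambda:=1.04 .
\]
Since $\int_{\Sp^{d-1}}w\otimes w\di w=(\vol_d\B)I$, it follows that
$\lambda^{-1}I\preceq T\preceq\lambda I$.

The set $\Pi(E')$ is a Euclidean ellipsoid. Write it as $A((I+H)\B+z)$, where
$H$ is symmetric with eigenvalues $h_j>-1$. Put
\[
 \xi=\Big(\sum_jh_j^2\Big)^{1/2},\qquad
 \tau=\min\Big\{\frac{\xi+|z|}2,\,1\Big\}>0,\qquad s=-\tr(TH),
\]
and
\[
 \Psi(t)=\log\int_{\B}\omega\big(Au+tA(Hu+z)\big)\di u,\qquad 0\leq t\leq1 .
\]
By \eqref{eq:deriv}, and since $\omega$ is even, $\Psi'(0)=\tr(TH)-\tr H$.
Also, $\vol E'/\vol E=\det(I+H)e^{\Psi(1)-\Psi(0)}$. So Taylor's formula
gives, for some $t\in(0,1)$,
\begin{equation}\label{eq:taylor}
 \log\frac{\vol E'}{\vol E}
 =-s-\sum_j\big(h_j-\log(1+h_j)\big)+\tfrac12\Psi''(t).
\end{equation}
By the next two claims, the right-hand side is negative, as required.

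\begin{claim}
We have $s+\sum_j(h_j-\log(1+h_j))>\tau^2/5$.
\end{claim}
\begin{proof}
Inequality \eqref{eq:support} holds in $\Hy^d$ for the same reason as in
$\Sp^d$. Applied to the point $A((I+H)w_i+z)$ of $\Pi(K)$, it shows that
$\sigma_i:=-H[w_i]-\ip z{w_i}\geq0$. Moreover, $\sum c_i\sigma_i=s$, so
$s\geq0$. Since $\sum c_iH[w_i]^2\leq\tr(TH^2)\leq\lambda\xi^2$ and
$|z|\leq\sqrt{\lambda T[z]}$, we get
\[
 T[z]=-\sum_ic_i\big(H[w_i]+\sigma_i\big)\ip z{w_i}
 \leq\xi\sqrt{\lambda T[z]}+s|z|\leq(\xi+s)\sqrt{\lambda T[z]} .
\]
Hence $|z|\leq\lambda(\xi+s)$, and so $\xi+2s\geq\tau/1.02$.

The function $\zeta(x)=x^2/(2+2x)$ satisfies $0\leq\zeta'\leq1/2$ for
$x\geq0$. As $h_j-\log(1+h_j)\geq h_j^2/(2+2\xi)$, the expression in the claim
is at least
\[
 s+\zeta(\xi)\geq\zeta(\xi+2s)\geq\zeta(\tau/1.02)
 \geq\frac{\tau^2}{2\cdot1.02\cdot2.02}>\frac{\tau^2}5 .\qedhere
\]
\end{proof}

\begin{claim}
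We have $\Psi''\leq2\tau^2/5$ on $[0,1]$.
\end{claim}
\begin{proof}
For $u\in\B$, the vector $v=A(Hu+z)$ is the difference of two points of
$\Pi(K)$. Since $\Pi$ does not increase distances in $\Hy^d$, we have
$|v|\leq\delta$. Also, $|v|\leq\|A\|(\xi+|z|)$. Thus $|v|\leq\delta\tau$. Put
$\varphi=\log\omega$. On the convex set $\Pi(K)\subset\delta\B$,
\[
 |\nabla\varphi|\leq\frac{(d+1)\delta}{1-\delta^2},\qquad
 \|\nabla^2\varphi\|\leq\frac{(d+1)(1+\delta^2)}{(1-\delta^2)^2}.
\]
The number $\Psi''+(\Psi')^2$ is a weighted mean of
$\nabla^2\varphi[v]+\ip{\nabla\varphi}{v}^2$. Using $(d+1)\delta^2\leq1/4$ and
$\delta^2\leq1/12$, we obtain
\[
 \Psi''\leq(d+1)\delta^2\,\frac{1+\delta^2+(d+1)\delta^2}{(1-\delta^2)^2}\,
 \tau^2\leq\frac{48}{121}\tau^2\leq\frac25\tau^2 .\qedhere
\]
\end{proof}

\section{Failure of uniqueness --- Proof of Theorem~\ref{thm:examples}}
\label{sec:examples}

Let $w_0,\dots,w_d\in\Sp^{d-1}$ be the vertices of a regular simplex. Fix a
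radius $r$, and put $a=\tan r$ in $\Sp^d$ and $a=\tanh r$ in $\Hy^d$. We
identify a set $C\subset\R^d$ with $\Pi^{-1}(aC)\subset\X$, and we denote the
volume of the latter by $\mu(C)$. Thus, $\B$ stands for the ball of radius $r$
about $o$.

All bodies below contain $o$ and have the symmetries of the simplex, which act
irreducibly on $\R^d$. If the extremal ellipsoid of such a body is unique,
then it has these symmetries too, so it is a ball centered at $o$. In each
example, the best such ball is $\B$. So it suffices to find an admissible
ellipsoid that is better than $\B$.

\subsection{A deformation of the ball}
Put $l(y)=\ip y{w_0}$ and $q(y)=(d\,l(y)^2-|y|^2)/(d-1)$. For small $|t|$,
consider the ellipsoid
\[
 C_t=\big\{y\in\R^d:|y|^2+t\big(q(y)-l(y)\big)\leq1\big\}.
\]
As $q(w_i)=l(w_i)$, every $w_i$ lies in $C_t$. Hence the polar ellipsoid
$C_t^\circ$ lies in the half-spaces $\ip y{w_i}\leq1$.

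\begin{lemma}[Second variation]\label{lem:second}
Let $\eta=(d+2)/(d^2+3d-2)$. With a constant $\beta=\beta(d,\kappa,r)>0$, we
have
\begin{align*}
 \mu(C_t)-\mu(\B)&=\beta\,(d\eta-\sin^2r)\,t^2+O(t^3)&&\text{in }\Sp^d,\\
 \mu(C_t^\circ)-\mu(\B)&=\beta\,(\sinh^2r-\eta)\,t^2+O(t^3)&&\text{in }\Hy^d.
\end{align*}
\end{lemma}
\begin{proof}
On the unit sphere, the gauge function of $C_t$, which is the support function
of $C_t^\circ$, equals
\begin{equation}\label{eq:gauge}
 \sqrt{1+tq+t^2l^2/4}-tl/2 .
\end{equation}
The eigenvalues of $q$ are $1$, in the direction $w_0$, and $-1/(d-1)$. So
$C_t^\circ$ has center $-tw_0/2$, one semi-axis $1+t/2$, and $d-1$ semi-axes
$\sqrt{1-t/(d-1)}$. Using this, and completing the square in the definition of
$C_t$, we get
\begin{align*}
 \frac{\vol_dC_t^\circ}{\vol_d\B}
 &=\Big(1+\frac t2\Big)\Big(1-\frac t{d-1}\Big)^{\frac{d-1}2}
 =1-\frac{d+1}{8(d-1)}t^2+O(t^3),\\
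 \frac{\vol_dC_t}{\vol_d\B}
 &=\frac{\big(1+\frac{t^2}{4(1+t)}\big)^{d/2}}
 {(1+t)^{1/2}\big(1-\frac t{d-1}\big)^{(d-1)/2}}
 =1+\frac{d(d+1)}{8(d-1)}t^2+O(t^3).
\end{align*}

Let $C$ be either of the two bodies. Its radial function is
$\rho=1\pm t(l-q)/2+O(t^2)$. Let $\mathbb E$ denote the mean over $\Sp^{d-1}$.
From $\mathbb El^2=1/d$ and $\mathbb El^4=3/(d(d+2))$, we obtain
\[
 \mathbb E(l-q)^2=\frac1d+\frac2{(d-1)(d+2)}=\frac1{d(d-1)\eta}.
\]
Put $\sigma=\kappa a^2/(1+\kappa a^2)$, which is $\sin^2r$ or $-\sinh^2r$. For
a unit vector $w$,
\[
 \omega(asw)=\omega(aw)\big(1-(d+1)\sigma(s-1)+O((s-1)^2)\big).
\]
We multiply this by $s^{d-1}$ and integrate from $1$ to $\rho(w)$. It follows
that, up to a positive factor independent of $t$, the difference
$\mu(C)-\mu(\B)$ equals
\[
 \frac1d\Big(\frac{\vol_dC}{\vol_d\B}-1\Big)
 -\frac{(d+1)\sigma}{8d(d-1)\eta}\,t^2+O(t^3).
\]
Substituting the two volume ratios gives the lemma.
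\end{proof}

\subsection{The hyperbolic example}
Since $\eta\leq1/d$, we can choose $r<1/\sqrt d$ with $\sinh^2r>\eta$. Let
\[
 K=\{y\in\lambda\B:\ip y{w_i}\leq1\text{ for }i=0,\dots,d\},
\]
where $\lambda>1$ is so close to one that the hyperbolic diameter of $K$ is
less than $2/\sqrt d$. For small $t\neq0$, we have $C_t^\circ\subset K$ and
$\mu(C_t^\circ)>\mu(\B)$. This proves part~\eqref{it:exH}.

\subsection{Spherical simplices}
The points $w_i$ are the vertices of a regular spherical simplex, whose edge
length satisfies $\cos\ell=1-(1+1/d)\sin^2r$. So the inequality
$\cos\ell<-4/(d^2+3d-2)$ is equivalent to $\sin^2r>d\eta$. Note that $d\eta<1$
for $d\geq3$. For such $r$ and small $t\neq0$, the ellipsoid $C_t$ contains
the simplex, and $\mu(C_t)<\mu(\B)$.

To estimate the diameter, take $\cos\ell=-\gamma$ with $\gamma=4/(d(d+2))$.
For $d\geq3$, this number lies strictly between $4/(d^2+3d-2)$ and $1/d$. The
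Gram matrix of the vertices has smallest eigenvalue $1-d\gamma$. Hence every
point of the simplex is a non-negative combination of the vertices with sum of
coefficients at most $\sqrt{(d+1)/(1-d\gamma)}$. The inner product of two such
points is therefore at least
\[
 -\frac{(d+1)\gamma}{1-d\gamma}=-\frac{4(d+1)}{d(d-2)} .
\]
This proves part~\eqref{it:exSimplex}.

\subsection{Non-degenerate L\"owner ellipsoids}
Let $K=\conv(\{w_0,\dots,w_d\}\cup\lambda\B)$ with $0<\lambda<1$. By
Lemmas~\ref{lem:exist} and~\ref{lem:convex}, a degenerate ellipsoid containing
$K$ has volume at least
\[
 v_\lambda=f\big((\lambda a)^{-2}\diag(0,1,\dots,1)\big).
\]
So part~\eqref{it:exS} follows once we find $r$, $\lambda$ and $t$ with
\begin{equation}\label{eq:goal}
 \lambda\B\subset C_t\quad\text{and}\quad\mu(C_t)<\mu(\B)<v_\lambda .
\end{equation}
For $d\geq3$, choose $r$ with $\sin^2r>d\eta$. As $v_1>f(a^{-2}I)=\mu(\B)$,
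the last inequality holds for some $\lambda<1$. Then any small $t\neq0$ works.

For $d=2$, the second variation is positive for every $r$, and we use the
third order term. In the polar angle $\phi$, we have $l=\cos\phi$ and
$q=\cos2\phi$. The means of the first three powers of $tq+t^2l^2/4$ are
$t^2/8$, $t^2/2+t^3/8+O(t^4)$ and $O(t^4)$. Hence the mean of \eqref{eq:gauge}
is $1-t^3/64+O(t^4)$. Put $\lambda=3/4$, and fix a small $t<0$ for which this
mean exceeds one and $\lambda\B\subset C_t$. For a body $C$ with radial
function $\rho$,
\[
 a\big(2\pi-\mu(C)\big)=\int_0^{2\pi}\frac{a\di\phi}{\sqrt{1+a^2\rho^2}}
 \longrightarrow\int_0^{2\pi}\frac{\di\phi}\rho\qquad\text{as }a\to\infty .
\]
This limit is $2\pi$ for $\B$, and it is larger than $2\pi$ for $C_t$. On the
other hand, $v_\lambda=4\arctan(\lambda a)$ is the area of a lune, so
$a(2\pi-v_\lambda)\to16/3<2\pi$. Thus \eqref{eq:goal} holds for $r$ close to
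$\pi/2$, and the proof of Theorem~\ref{thm:examples} is complete.

The preimage in $\Sp^2$ of the closed interior of a non-degenerate conic of
the elliptic plane consists of two disjoint antipodal ellipses. If it contains
the connected set $K$, then one of these ellipses does. So the image of the
last example in the elliptic plane has more than one enclosing conic of
minimal area.

\end{document}
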